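\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}

\begin{document}

\title{The codegree threshold for spanning hypergraphs of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the minimum codegree that forces a large $n$-vertex $k$-uniform hypergraph to contain every $n$-vertex $k$-uniform hypergraph of maximum degree $\Delta$. We show that this threshold depends on the parity of $k$: it is $(1-\Theta(\log\Delta/\Delta))n$ when $k$ is odd and $(1-\Theta(1/\Delta))n$ when $k$ is even. More generally, for every $k\ge2$ we gain a logarithmic factor whenever the hypergraph to be embedded has few expanded triangles at each vertex, and $\Delta$ may be as large as $n^{1/6}$. For graphs this is a spanning version of the colouring theorems of Johansson and of Alon, Krivelevich and Sudakov. For $k\ge3$ it includes bounds of optimal order for the hypergraph Hajnal--Szemer\'edi and P\'osa--Seymour problems. The proof combines an inductive count of weighted homomorphisms with an expanding template.
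\end{abstract}

\maketitle

\section{Introduction}

A hypergraph $H$ \emph{contains} a hypergraph $F$ if some injection from $V(F)$ to $V(H)$ takes edges to edges. The resulting copy of $F$ is \emph{spanning} if $F$ and $H$ have the same order. A spanning union of disjoint copies of a hypergraph $K$ is a \emph{$K$-factor}.

Much is known about the minimum degree that forces a spanning subgraph of a graph. By the theorem of Hajnal and Szemer\'edi~\cite{HS}, minimum degree $(1-1/(\Delta+1))n$ forces a $K_{\Delta+1}$-factor when $\Delta+1$ divides the order $n$. Bollob\'as and Eldridge~\cite{BE} and Catlin~\cite{Cat} conjectured that the same condition forces every $n$-vertex graph of maximum degree $\Delta$. Sauer and Spencer~\cite{SS} showed that minimum degree $(1-1/(2\Delta))n$ suffices, so the threshold for this property is $(1-\Theta(1/\Delta))n$.

Let $H$ be a $k$-uniform hypergraph, or \emph{$k$-graph}. The \emph{degree} of a set of vertices is the number of edges that contain it. We write $\Delta(H)$ for the largest degree of a vertex, and $\delta_{k-1}(H)$ for the \emph{minimum codegree}, which is the smallest degree of a $(k-1)$-set. Let $K_t^k$ be the complete $k$-graph of order $t$.

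Exact codegree thresholds for factors are rare. They were found for perfect matchings by R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}, for $K_4^3$ by Keevash and Mycroft~\cite{KM}, and for the $3$-graph $K_4^-$ with four vertices and three edges by Han, Lo, Treglown and Zhao~\cite{HLTZ}. The last of these papers ends by asking for a hypergraph version of the Hajnal--Szemer\'edi theorem. General packing theorems for hypergraphs were proved by R\"odl, Ruci\'nski and Taraz~\cite{RRT} and by Lu and Sz\'ekely~\cite{LS}. It follows from~\cite{LS} that codegree $(1-c/\Delta)n$, with $c=c(k)>0$, forces every spanning $k$-graph of maximum degree $\Delta$. In particular, codegree $(1-c/t^{k-1})n$ forces a $K_t^k$-factor. Pavez-Sign\'e, Sanhueza-Matamala and Stein~\cite{PSS} gave an explicit bound of this order for powers of tight Hamilton cycles. Lo and Markstr\"om~\cite{LM} asked whether the threshold for $K_t^3$-factors involves an extra factor $\log t$. Very recently Delcourt, Henderson, Lesgourgues and Postle~\cite{DHLP} showed that codegree $(1-c(\log t)^{1-1/(k-1)}/t^{k-1})n$ forces a $K_t^k$-factor, for fixed $t$ and large $n$ divisible by $t$. As far as we know, the order of the bound from~\cite{LS} has not been improved for general spanning hypergraphs.

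Let $\delta_k(n,\Delta)$ be the least integer $\delta$ such that every $n$-vertex $k$-graph $H$ with $\delta_{k-1}(H)\ge\delta$ contains every $n$-vertex $k$-graph $F$ with $\Delta(F)\le\Delta$. Two known constructions give lower bounds. In both cases we pad the forbidden $k$-graph with isolated vertices.

First, using a construction of Kostochka, Mubayi and Verstra\"ete~\cite{KMV}, Lo and Zhao~\cite{LZ} showed that for $k\ge3$ and large $n$ there are $K_t^k$-free $k$-graphs of order $n$ and minimum codegree $(1-O_k(\log t/t^{k-1}))n$. Since $\Delta(K_t^k)=\binom{t-1}{k-1}$, this gives
\begin{equation}\label{eq:lower}
\delta_k(n,\Delta)\ge(1-O_k(\log\Delta/\Delta))n.
\end{equation}

The second construction, due to Frankl~\cite{Fr} and Sidorenko (see~\cite{KS}), needs $k$ to be even. The \emph{expansion} $B^+$ of a graph $B$ is the $k$-graph obtained by replacing the vertices of $B$ with disjoint $(k/2)$-sets, and each edge with the union of the two corresponding sets. Let $q=2^j$. Label $n$ vertices with the elements of $\mathbb Z_2^j$ as equally as possible, and let $H_q$ consist of the $k$-sets whose labels have nonzero sum. Then $\delta_{k-1}(H_q)\ge(1-1/q)n-k$. In a copy of $B^+$ in $H_q$, the label sums of the $(k/2)$-sets form a proper $q$-colouring of $B$. Taking $B=K_{\Delta+1}$ and $q\le\Delta<2q$, we find that $\delta_k(n,\Delta)\ge(1-2/\Delta)n$ for even $k$ and large $n$.

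We call a copy of $K_3^+$ an \emph{expanded triangle}. When $k$ is odd there are no expanded triangles. Our main result says that they are the only obstacle to a logarithmic improvement.

\begin{theorem}\label{thm:main}
For every $k\ge2$ there exist $c>0$ and $n_0$ such that the following holds whenever $n\ge n_0$ and $2\le f\le\Delta\le n^{1/6}$. Let $F$ be an $n$-vertex $k$-graph with $\Delta(F)\le\Delta$ in which every vertex lies in at most $\Delta^2/f$ expanded triangles. Then every $n$-vertex $k$-graph $H$ with
\[
\delta_{k-1}(H)\ge\Big(1-\frac{c\log f}{\Delta}\Big)n
\]
contains $F$.
\end{theorem}

We make no assumption on the bandwidth of $F$ or on the degrees of its pairs. For odd $k$ we can always take $f=\Delta$. For even $k$ we can always take $f=2$, since two edges of an expanded triangle determine the third. Together with the two constructions, this determines the order of $n-\delta_k(n,\Delta)$.

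\begin{theorem}\label{thm:threshold}
Let $k,\Delta\ge2$ and let $n$ be sufficiently large. Then
\[
\delta_k(n,\Delta)=
\begin{cases}
(1-\Theta_k(\log\Delta/\Delta))n&\text{if $k$ is odd,}\\
(1-\Theta_k(1/\Delta))n&\text{if $k$ is even.}
\end{cases}
\]
\end{theorem}

For even $k$, Theorem~\ref{thm:main} is optimal up to the value of $c$ for every $f$. Indeed, there are graphs $B$ with $\Delta(B)\le\Delta$, at most $\Delta^2/f$ triangles at each vertex, and chromatic number $\Omega(\Delta/\log f)$~\cite{AKS}, and we may use these in the second construction. Two further special cases are worth stating.

\begin{corollary}\label{cor:special}
Let $c$ and $n_0$ be as in Theorem~\ref{thm:main}, and let $F$ and $H$ be $k$-graphs of order $n\ge n_0$. Then $H$ contains $F$ in each of the following cases.
\begin{enumerate}[label={\rm(\roman*)}]
\item $k=2$, the graph $F$ is triangle-free with maximum degree $\Delta$, where $2\le\Delta\le n^{1/6}$, and $H$ has minimum degree at least $(1-c\log\Delta/\Delta)n$.
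\item $k\ge3$, each vertex of $F$ shares an edge with at most $t$ other vertices, where $2\le t\le n^{1/(6k-6)}$, and $\delta_{k-1}(H)\ge(1-c\log t/t^{k-1})n$.
\end{enumerate}
\end{corollary}

For (ii) take $\Delta=t^{k-1}$ and $f=t$. If $k\ge4$ is even, then each vertex lies in at most $t^{3k/2-1}\le\Delta^2/t$ expanded triangles, as required. Part (i), applied to a complete multipartite graph $H$, contains Johansson's bound $O(\Delta/\log\Delta)$ on the chromatic number of triangle-free graphs~\cite{Joh}. In the same way Theorem~\ref{thm:main} extends the theorem of Alon, Krivelevich and Sudakov~\cite{AKS}. Part (ii) covers $K_t^k$-factors and powers of tight Hamilton cycles. It improves the order of the bounds in~\cite{DHLP} and~\cite{PSS}, matches the lower bound from~\cite{LZ}, and allows the cliques to have polynomial size.

The proof builds on the counting method of Rosenfeld~\cite{Ros}. Hurley and Pirot~\cite{HP} (see also Martinsson~\cite{Mar}) combined this method with the resampling of neighbourhoods, as in Molloy~\cite{Mol}, to colour triangle-free graphs. We destroy short cycles by random sampling, an idea used in~\cite{AKS,DLR,KMV}, and our template is in the spirit of Montgomery's robustly matchable graphs~\cite{Mont}. A logarithmic gain for almost perfect matchings that avoid conflicts of small codegree was obtained by Delcourt and Postle~\cite{DP}.

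Section~\ref{sec:outline} outlines the argument and reduces Theorem~\ref{thm:main} to three lemmas. After some preliminaries in Section~\ref{sec:tools}, we prove these lemmas in Sections~\ref{sec:template}, \ref{sec:map} and~\ref{sec:finish}.

\section{Notation and proof of Theorem~\ref{thm:main}}\label{sec:outline}

\subsection{Notation}
Logarithms are natural. We write $A-v$ for $A\setminus\{v\}$, and $N_T(X)$ for the set of vertices with a neighbour in $X$ in a graph $T$. The notation $a\ll b$ means that $a$ is sufficiently small in terms of $b$. In all lemmas we assume that
\begin{equation}\label{eq:hier}
1/f\ll c\ll\eps\ll1/d\ll1/\ell\ll1/k\qquad\text{and}\qquad f\le\Delta\le n^{1/6},
\end{equation}
where $d$ and $\ell$ are integers, and that $F$ and $H$ are as in Theorem~\ref{thm:main}. Put
\[
\alpha:=\frac{c\log f}{\Delta},\qquad D:=d^k\Delta,\qquad\mu:=\alpha D,\qquad\kappa:=f^{\eps},\qquad h:=f^{1/(4k)},\qquad\rho:=6\kappa^{-6k}.
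\]
Then $1\le\mu\le\ell^{-2}\log\kappa$. We write $O^*(g)$ for a quantity that is at most $\kappa^Cg$, where $C$ depends only on $k$. Thus $\ell$, $d$ and $\mu$ are $O^*(1)$. Since $\eps\ll1/k$, a quantity that is $O^*(h^{-1/2})$ is at most $\kappa^{-7k}$.

Let $V:=V(H)$ and let $G$ be the complement of $H$. Every $(k-1)$-set has degree at most $\alpha n$ in $G$. A tuple $\bx\in V^k$ is \emph{forbidden} if its entries are distinct and form an edge of $G$. We set $G(\bx):=1$ if $\bx$ is forbidden and $G(\bx):=0$ otherwise. When $\phi(A)$ occurs as part of a tuple, it lists the images of the elements of $A$ with multiplicity.

A map from a set $S$ of vertices of a $k$-graph to $V$ is \emph{proper} if no edge inside $S$ is sent to a forbidden tuple. It need not be injective. Our aim is to find a proper bijection from $V(F)$ to $V$. A random map $\phi\colon W\to V$ is \emph{spread} if $\PP(\phi|_Q=\xi)\le(\kappa^2/n)^{|Q|}$ for every $Q\subseteq W$ and every $\xi\colon Q\to V$. A set $U\subseteq V$ is \emph{sparse} if $|U|\le\rho n$ and, in the case $k=2$, every vertex of $G$ has at most $\rho\alpha n$ neighbours in $U$.

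\subsection{Overview of the proof of Theorem~\ref{thm:main}}
If we place a vertex of $F$ at a random vertex of $H$, then up to $\alpha\Delta=c\log f$ of its edges are violated on average. This is too many for a greedy algorithm or for the local lemma. If the violations were independent, however, there would be none with probability $f^{-O(c)}$. We exploit this in three steps.
\begin{itemize}
\item {\bf Step 1 (Template).} We give each vertex of $F$ a bounded number of possible \emph{positions}, according to a bipartite expander $T$. Copying each edge of $F$ to all its possible positions gives a $k$-graph $J$. A proper map of $J$ then offers each vertex of $F$ several images, and all selections are proper.
\item {\bf Step 2 (Almost surjective map).} We find a spread proper map of $J$ that misses only a sparse set $U$.
\item {\bf Step 3 (Completion).} We assign each vertex of $U$ to a vertex of $F$. For each violation this causes, we delete one edge of $T$. The deleted edges can be made to form a matching, and then Hall's theorem gives a proper bijection.
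\end{itemize}

Step 2 is the main part. We count proper maps with weights, adding one vertex at a time. The weight rewards a map for covering vertices of $H$. A reward alone could leave a large set of vertices that are almost always blocked, so the weight also penalises maps that concentrate their violations on a small set. To add a vertex $v$, we hide the image of every other vertex in a short random list. Only a few edges at $v$ can then be violated, and from each we pick one vertex to resample within its list. These resamplings are almost independent unless certain triples of edges cover each of their vertices at least twice. Such triples are rare unless they are expanded triangles. This is the only place where the hypothesis on expanded triangles, and hence the parity of $k$, matters.

\subsection{Proof of Theorem~\ref{thm:main}}
Let $T$ be a bipartite graph with classes $V(F)$ and $W$. We call the elements of $W$ \emph{positions}. If $A$ is a subset of an edge of $F$, then a \emph{lift} of $A$ is a set $\pi$ consisting of one edge of $T$ at each vertex of $A$. We write $W(\pi)$ for the set of positions used by $\pi$. If $za\in\pi$ with $a\in W$, then $z$ is the \emph{role} of $a$ in $\pi$. We call $T$ a \emph{template} if $|W|=\ell n$, $\Delta(T)\le d$ and the following hold.
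\begin{enumerate}[label={\rm(T\arabic*)}]
\item $|N_T(X)|\ge5\ell|X|$ for all $X\subseteq V(F)$ with $|X|\le n/10$, and $|N_T(Y)|\ge\min\{100|Y|,0.99n\}$ for all $Y\subseteq W$.
\item Every lift is a matching.
\item Let $r\in\{2,3\}$, let $\pi_1,\dots,\pi_r$ be lifts, and let $a_1,\dots,a_r$ be distinct positions with $a_i\in W(\pi_i)\cap W(\pi_{i+1})$, indices being taken modulo $r$. Then each $a_i$ has the same role in $\pi_i$ and $\pi_{i+1}$.
\end{enumerate}
Let $J(T)$ be the $k$-graph on $W$ whose edges are the sets $W(\pi)$, where $\pi$ is a lift of an edge of $F$.

\begin{lemma}\label{lem:template}
There is a template $T$ such that $J=J(T)$ has the following properties.
\begin{enumerate}[label={\rm(J\arabic*)}]
\item $\Delta(J)\le D$, and every vertex of $J$ lies in at most $D^2/f$ expanded triangles.
\item If $k=2$, then every vertex of $J$ has the same neighbourhood as some other vertex.
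\end{enumerate}
\end{lemma}

The second lemma carries out Step 2.

\begin{lemma}\label{lem:map}
Let $J$ be a $k$-graph on a set $W$ of size $\ell n$ that satisfies {\rm(J1)} and {\rm(J2)}. Then there is a spread random map $\phi\colon W\to V$ such that $\phi$ is always proper, every vertex always has at most $4\ell$ preimages, and $V\setminus\phi(W)$ is sparse with probability at least $1/2$.
\end{lemma}

The third turns such a map into a copy of $F$.

\begin{lemma}\label{lem:finish}
If $T$ is a template and $J(T)$ has a random map as in Lemma~\ref{lem:map}, then $H$ contains $F$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\ell,d,\eps,c$ and $f_0$ so that \eqref{eq:hier} holds for $f\ge f_0$. For such $f$ the theorem follows from Lemmas~\ref{lem:template}--\ref{lem:finish}, and it remains true if $c$ is decreased. Decrease $c$ so that $c\log f_0\le1/(16k)$. For $f<f_0$, apply Lemma~\ref{lem:lll}(ii) below to the bijections from an edge of $F$ to an edge of $G$. Each vertex of $F$ or $G$ is involved in at most $\alpha\Delta n^k\le n^k/(16k)$ of them, so there is a proper bijection.
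\end{proof}

\section{Useful results}\label{sec:tools}

We use two forms of the Lov\'asz local lemma.

\begin{lemma}\label{lem:lll}
Let $r$ be a positive integer.
\begin{enumerate}[label={\rm(\roman*)}]
\item Consider finitely many events, each determined by a nonempty set of at most $r$ out of a family of independent random variables. Suppose that, for each variable, the events involving it have total probability at most $1/(4r)$. Then with positive probability none of the events occurs.
\item Let $A$ and $B$ be disjoint sets of size $n\ge2r^2$. Let $\mathcal B$ be a family of bijections $\sigma$ from a subset of $A$ to a subset of $B$, with domains of size $1\le|\sigma|\le r$. Suppose that, for each point of $A\cup B$, the sum of $n^{-|\sigma|}$ over the $\sigma\in\mathcal B$ involving it is at most $1/(16r)$. Then some bijection from $A$ to $B$ extends no member of $\mathcal B$.
\end{enumerate}
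\end{lemma}

In both parts, an event and its neighbours in the natural dependency graph have total probability at most $1/4$. So (i) is the asymmetric local lemma (see~\cite{MR}), and (ii) is its version for random bijections, due to Lu and Sz\'ekely~\cite{LS}.

The codegree condition is mostly used through the next observation. It is proved by conditioning on all variables except a new variable of the last tuple, and using induction.

\begin{proposition}\label{prop:expose}
Consider a sequence of $q$ tuples of length $k$, whose entries are fixed vertices or are taken from a family of independent uniform elements of $V$. If each tuple contains a random variable that occurs in no earlier tuple, then all the tuples are forbidden with probability at most $\alpha^q$.
\end{proposition}

We also need an upper tail bound for spread maps.

\begin{lemma}\label{lem:tail}
Let $|W|=\ell n$ and let $\phi\colon W\to V$ be spread. Let $X$ be a sum of indicator variables, each determined by the values of $\phi$ on a nonempty set of at most $2k$ positions. Suppose that each position is involved in at most $n^{0.35}$ of the indicators, and that for a uniformly random map the mean of $X$ is at most $\xi$, where $\xi\ge n^{0.9}$. Then $\PP(X>6\kappa^{4k}\xi)\le2^{-\log^2n}$.
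\end{lemma}

\begin{proof}
Let $\PP_0$ and $\EE_0$ refer to a uniformly random map, and put $r:=\lceil\log^2n\rceil$. The bounded differences inequality gives $\PP_0(X>2\xi)\le\exp(-2n^{0.1}/\ell)$. Since $X\le n^2$, we have $\EE_0X^r\le(3\xi)^r$. Each term in the expansion of $X^r$ depends on at most $2kr$ positions. Hence $\EE X^r\le\kappa^{4kr}(3\xi)^r$, and Markov's inequality finishes the proof.
\end{proof}

\section{The template}\label{sec:template}

\begin{proof}[Proof of Lemma~\ref{lem:template}]
Take an expander of bounded degree on $n$ vertices, for example a typical random $4$-regular graph. Take two copies $A$ and $A'$ of its vertex set, and join a vertex of $A$ to a vertex of $A'$ if their distance in the expander is at most a large constant depending on $\ell$. In the resulting graph, every subset $X$ of either class has at least $\min\{100\ell|X|,0.99n\}$ neighbours. Replace each vertex of $A'$ by $\ell$ copies with the same neighbourhood. This gives a graph $T$ with classes $A$ and $W$ and with $\Delta(T)\le d$. It satisfies (T1) however we identify $V(F)$ with $A$.

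Join two vertices of $F$ by a red edge if they lie in a common edge of $F$. Join two vertices of $A$ by a blue edge if they have a common neighbour in $T$. After the identification, call a cycle of length at most $6$ \emph{mixed} if it uses both colours. Here parallel red and blue edges count as a cycle of length $2$.

A mixed cycle consists of $i\le3$ red paths and $i$ blue paths, and the red paths have total length at most $5$. Record the restriction of the identification to the $2i$ ends of these paths. A given point of $V(F)\cup A$ is involved in $O_{k,d}(\Delta^5n^{2i-1})$ partial bijections that could be recorded in this way. Since $\Delta^5/n\le n^{-1/6}$, Lemma~\ref{lem:lll}(ii) gives an identification without mixed cycles. In particular, (T2) holds.

Suppose that (T3) fails. Each lift $\pi_{i+1}$ gives a red edge between the roles of $a_i$ and $a_{i+1}$. Each $a_i$ with two different roles gives a blue edge between these roles. We obtain a closed walk of length at most $6$ with $r$ red edges, at least one blue edge, and no two cyclically consecutive blue edges. Suppose that the walk traverses some edge twice in succession. This edge is red. Deleting these two steps leaves a loop if $r=2$, and a mixed cycle of length $2$ or $3$ if $r=3$. Both are impossible. So the walk is either a cycle or two triangles traversed one after the other. In either case it contains a mixed cycle, a contradiction. Thus $T$ is a template.

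Clearly $\Delta(J)\le d^k\Delta=D$, and (J2) holds because $\ell\ge2$. Given an expanded triangle of $J$, choose a lift for each of its three edges. By (T3), each of its positions has the same role in both lifts that use it. Any two of its positions lie in a common edge, so their roles are distinct. The roles therefore form an expanded triangle of $F$. Hence each position lies in at most $d^{3k/2}\Delta^2/f\le D^2/f$ expanded triangles.
\end{proof}

\section{An almost surjective map}\label{sec:map}

This section proves Lemma~\ref{lem:map}. Let $J$ and $W$ be as in that lemma, and put
\[
s:=\kappa^{-6k-1}\qquad\text{and}\qquad L:=12k+1.
\]
A \emph{partial map} is a map $\phi\colon S\to V$ with $S\subseteq W$. We write $\phi-Q$ for its restriction to $S\setminus Q$. For $v\in W$ and $x\in V$, let $\phi^{v\to x}$ be the map on $S\cup\{v\}$ that sends $v$ to $x$ and agrees with $\phi$ elsewhere. The \emph{load} of $y\in V$ is $|\phi^{-1}(y)|$.

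\subsection{The weight of a partial map}
A \emph{piece} of $\phi\colon S\to V$ is a pair $(e,A)$ with $e\in E(J)$, $\emptyset\ne A\subsetneq e$ and $A\subseteq S$. For $1\le j\le k-1$ and $\by\in V^j$, let
\[
M_j^\phi(\by):=\frac1{\ell n}\sum_{(e,A):\,|A|=k-j}G(\phi(A),\by),
\]
where the sum is over pieces of $\phi$. For functions on $V^j$, let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the inner product and norm given by the uniform probability measure. Let $\cK_j$ be the set of functions $\beta\colon V^j\to[0,s^{-j}]$ of mean at most $1$. Define
\[
\Psi_j(M):=\max_{\beta\in\cK_j}\Big(\langle\beta,M\rangle-\frac{s^j}2\|\beta\|^2\Big)
\qquad\text{and}\qquad
\Phi(\phi):=\ell n\sum_{j=1}^{k-2}\Psi_j(M_j^\phi).
\]
The function $\Psi_j$ is a smoothed average of the largest $s^j$-fraction of the values of $M$. The \emph{penalty} $\Phi$ is nonnegative, vanishes on the empty map, and does not decrease when $\phi$ is extended. For $k=2$ it is identically zero. Since $\|\beta\|^2\le s^{-j}$ on $\cK_j$, we have
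\begin{equation}\label{eq:top}
\langle\beta,M\rangle\le\Psi_j(M)+1/2\qquad\text{for all }\beta\in\cK_j.
\end{equation}
The quadratic term makes the penalty almost linear under small changes.

\begin{lemma}\label{lem:linear}
For every partial map $\phi_0$ there are $\beta_j\in\cK_j$, for $1\le j\le k-2$, with the following property. For $\bx\in V^{k-j}$ put $b(\bx):=\langle\beta_j,G(\bx,\cdot)\rangle$, and let $\Lambda(\phi)$ be the sum of $b(\phi(A))$ over the pieces $(e,A)$ of $\phi$ with $|A|\ge2$. Then $\Phi-\Lambda$ varies by at most $1/100$ over the partial maps obtained from $\phi_0$ by changing, adding or deleting at most $2D$ values.
\end{lemma}

\begin{proof}
Let $\beta_j$ attain the maximum in $\Psi_j(M)$, where $M=M_j^{\phi_0}$. As $\cK_j$ is convex, the maximised expression is at most $\Psi_j(M)-\frac{s^j}2\|\beta-\beta_j\|^2$ at every $\beta\in\cK_j$. Hence for every function $M'$,
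\[
0\le\Psi_j(M+M')-\Psi_j(M)-\langle\beta_j,M'\rangle\le\frac{\|M'\|^2}{2s^j}.
\]
For the maps $\phi$ in question, $M'=M_j^\phi-M$ satisfies $\|M'\|\le2^{k+1}D^2/(\ell n)$. Also $\Lambda(\phi)=\ell n\sum_j\langle\beta_j,M_j^\phi\rangle$. So $\Phi-\Lambda$ varies by $O^*(D^4/n)=O^*(n^{-1/3})$.
\end{proof}

Note that $0\le b\le\alpha s^{-k}$. Moreover, the average of $b(\bx)$ over any one coordinate is at most $\alpha$.

Fix an \emph{excluded set} $Y\subseteq V$ with $|Y|\le n/100$. It will be empty except in one argument for $k=2$. The \emph{weight} of a partial map $\phi$ is
\[
w(\phi):=e^{-\Phi(\phi)}\prod_{y\in V}\kappa^{\min\{|\phi^{-1}(y)|,\,L\}}
\]
if $\phi$ is proper, all loads are at most $4\ell$, and the image of $\phi$ avoids $Y$. Otherwise $w(\phi):=0$. Let $Z(S)$ be the average of $w$ over all maps $S\to V$, so that $Z(\emptyset)=1$. If $Z(S)>0$, let $\PP_S$ be the probability distribution on these maps that is proportional to $w$.

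Call $S$ \emph{tame} if $Z(S')\ge\kappa^{-1/\ell}Z(S'-v)$ whenever $v\in S'\subseteq S$. We always have $w(\phi)\le\kappa^{|Q|}w(\phi-Q)$. So if $S$ is tame, $Q\subseteq S$ and $\phi\colon S\to V$, then
\begin{equation}\label{eq:release}
\frac{w(\phi)}{Z(S)}\le\kappa^{2|Q|}\,\frac{w(\phi-Q)}{Z(S\setminus Q)}.
\end{equation}
In particular, $\PP_S$ is spread.

Let $v\in W$, which may or may not lie in $S$, and let $x\in V$. An edge $e\ni v$ with $e-v\subseteq S$ \emph{blocks} $x$ if $(\phi(e-v),x)$ is forbidden. Let $B=B_\phi(v,x)$ be the number of such edges, and let
\[
C=C_\phi(v,x):=\Phi(\phi^{v\to x})-\Phi(\phi-v)\ge0.
\]
By Lemma~\ref{lem:linear}, applied with $\phi_0=\phi$,
\begin{equation}\label{eq:cost}
\Big|C-\sum_{(e,A):\,v\in A,\ |A|\ge2}b(\phi^{v\to x}(A))\Big|\le\frac1{100},
\end{equation}
where the sum is over pieces of $\phi^{v\to x}$.

\subsection{Proof of Lemma~\ref{lem:map}}
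The key tool is the next lemma, which passes from few blocking edges to none. It is proved in Section~\ref{sec:resample}.

\begin{lemma}\label{lem:resample}
Let $S$ be tame, let $v\in W$, and let $\phi$ have distribution $\PP_S$. Let $x\in V$ be uniform and independent of $\phi$. If $k=2$ and $S=W$, then $x$ may instead be any fixed vertex. Let $\cL$ be an event determined by $x$, the load of $x$ and, if $v\in S$, the load of $\phi(v)$. For $t\ge0$ put
\[
\cE:=\cL\cap\{B\le t,\ C\le t\}\qquad\text{and}\qquad\cE^*:=\cL\cap\{B=0,\ C\le t+1\}.
\]
Then $\PP(\cE)\le s+2\theta^{-t}\PP(\cE^*)^{1-2\theta}$ for every $0<\theta\le1/4$.
\end{lemma}

We apply it twice. The first application shows that proper maps are plentiful.

\begin{lemma}\label{lem:tame}
The set $W$ is tame.
\end{lemma}

\begin{proof}
By induction it suffices to show that $Z(S\cup\{v\})\ge\kappa^{-1/\ell}Z(S)$ when $S$ is tame and $v\notin S$. Take $\phi$ with distribution $\PP_S$ and an independent uniform $x$. Then $\EE B\le\mu$, and \eqref{eq:cost} gives $\EE(B+C)\le2^{k+1}\mu$. Put $t:=2^{k+4}\mu$, and let $\cL$ be the event that $x\notin Y$ and $x$ has load less than $4\ell$. Then $\PP(\cE)\ge1-\frac18-\frac1{100}-\frac14\ge\frac12+s$. Lemma~\ref{lem:resample} with $\theta=1/4$ gives $\PP(\cE^*)\ge16^{-t-1}$. On $\cE^*$ we have $w(\phi^{v\to x})\ge e^{-t-1}w(\phi)$. Therefore
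\[
\frac{Z(S\cup\{v\})}{Z(S)}=\EE\,\frac{w(\phi^{v\to x})}{w(\phi)}\ge(16e)^{-t-1}\ge\kappa^{-1/\ell},
\]
where the last inequality uses $1\le\mu\le\ell^{-2}\log\kappa$ and $1/\ell\ll1/k$.
\end{proof}

The second application shows that few vertices are missed.

\begin{lemma}\label{lem:cover}
Let $\phi$ have distribution $\PP_W$. Suppose either that $Y=\emptyset$ and $x$ is uniform and independent of $\phi$, or that $k=2$ and $x$ is a fixed vertex outside $Y$. Then $\PP(x\notin\phi(W))<\kappa^{-6k}$.
\end{lemma}

\begin{proof}
Let $p_i$ be the probability that $x$ has load $i$. We show that if $i<L$ and $p_i\ge\kappa^{-6k}$, then $p_{i+1}\ge\kappa^{1/2}p_i$. This suffices, since $p_0\ge\kappa^{-6k}$ would then give $p_L>1$.

Put $\tau:=(L+2)(\log\kappa)/\ell$, so that $\tau\ge\mu\ge1$. By Lemma~\ref{lem:tame} we have $Z(W)\ge\kappa^{-n}$, and hence
\begin{equation}\label{eq:penalty}
\PP(\Phi(\phi)>\tau\ell n)\le\kappa^{Ln}e^{-\tau\ell n}/Z(W)\le\kappa^{-n}\le s.
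\end{equation}
Fix for the moment a map $\phi$ of positive weight with $\Phi(\phi)\le\tau\ell n$. Since all loads are at most $4\ell$, we have $M_{k-1}^\phi\le4\mu$ everywhere. Together with \eqref{eq:top}, this gives
\begin{equation}\label{eq:mass}
\langle\beta,M_j^\phi\rangle\le4\tau\qquad\text{for all }1\le j\le k-1\text{ and }\beta\in\cK_j.
\end{equation}
Let $X$ be the set of vertices of load $i$, and suppose that $|X|\ge sn$. Then $\gamma:=(n/|X|)\mathbf 1_X$ lies in $\cK_1$. The average of $B_\phi(v,x)$ over $(v,x)\in W\times X$ is $\langle\gamma,M_1^\phi\rangle$. By \eqref{eq:cost}, the average of $C_\phi(v,x)$ is at most
\[
\frac1{100}+\sum_{j=1}^{k-2}(j+1)\langle\gamma\otimes\beta_j,M_{j+1}^\phi\rangle,
\]
because a piece $(e,A')$ with $|A'|=k-j-1$ arises as $(e,A-v)$ for $j+1$ choices of $v$. As $\gamma\otimes\beta_j\in\cK_{j+1}$, it follows from \eqref{eq:mass} that the average of $B+C$ is at most $2k^2\tau$. When $k=2$, the same bound holds for each fixed $x$, whatever the size of $X$, since $C=0$ and $M_1^\phi(x)\le4\mu$.

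Now let $\phi$ be random again, and choose $v\in W$ uniformly and independently. Put $t:=8k^2\tau$. Let $\cL$ be the event that $x$ has load $i$ and $\phi(v)$ has load greater than $L$. At most $Ln\le|W|/4$ positions are mapped to vertices of load at most $L$. So Markov's inequality and \eqref{eq:penalty} give $\PP(\cE)\ge(p_i-2s)/2\ge s+p_i/4$. Apply Lemma~\ref{lem:resample} with $\theta:=1/(96k)$ to each $v$, and average using concavity. Since $1/(1-2\theta)\le1+4\theta\le2$ and $p_i^{4\theta}\ge\kappa^{-1/4}$, we obtain
\[
\PP(\cE^*)\ge(\theta^tp_i/8)^{1+4\theta}\ge\theta^{2t}\kappa^{-1/4}p_i/64.
\]

On $\cE^*$, the map $\phi':=\phi^{v\to x}$ gives $x$ load $i+1$, and $w(\phi')\ge\kappa e^{-t-1}w(\phi)$. Given $x$ and $\phi'$, there are $i+1$ choices for $v$ and at most $n$ choices for $\phi(v)$. Hence
\[
\kappa e^{-t-1}\PP(\cE^*)\le\frac{(i+1)n}{\ell n}\,p_{i+1}\le p_{i+1}.
\]
Thus $p_{i+1}\ge\kappa^{3/4}(\theta^2/e)^tp_i/200$. This is at least $\kappa^{1/2}p_i$, because $t=8k^2(L+2)(\log\kappa)/\ell$ and $1/\ell\ll1/k$.
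\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:map}]
Let $\phi$ have distribution $\PP_W$, with $Y=\emptyset$. It is proper and has loads at most $4\ell$. It is spread by Lemma~\ref{lem:tame} and \eqref{eq:release}. Put $U:=V\setminus\phi(W)$. By Lemma~\ref{lem:cover} and Markov's inequality, $\PP(|U|>\rho n)\le1/6$. This completes the proof for $k\ge3$.

Let $k=2$. Conditioning on $Y\subseteq U$ gives exactly the distribution $\PP_W$ with excluded set $Y$. So repeated use of Lemma~\ref{lem:cover} shows that $\PP(Y\subseteq U)\le\kappa^{-6k|Y|}$ whenever $|Y|\le n/100$. Put $q:=\lceil\rho\alpha n\rceil$, so that $\sqrt n\le q\le n/100$. The probability that some vertex of $G$ has $q$ neighbours in $U$ is at most $n(e\alpha n/q)^q\kappa^{-6kq}\le n2^{-q}\le1/6$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:resample}}\label{sec:resample}
Call a pair of positions \emph{heavy} if its degree in $J$ exceeds $D/h$, and \emph{light} otherwise. Each position lies in at most $kh$ heavy pairs. Call a position \emph{close} if it is at distance at most $2$ from $v$ in the graph of heavy pairs. There are at most $2k^2h^2$ close positions, including $v$.

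Let $E_v$ be the set of edges $e\ni v$ with $e-v\subseteq S$. At most $(2k^2h^2)^{k-1}\le D/h$ of them consist only of close positions. In every other $e\in E_v$, fix a position $z(e)$ that is not close. In particular, the pair $vz(e)$ is light. Whenever we write $z(e)$, we assume that it is defined.

\medskip
\noindent{\bf Lists.}
Put $m:=\lceil\kappa^6/s\rceil=O^*(1)$. For each $z\in S$, choose a uniform index $\iota(z)\in\{1,\dots,m\}$ and set $\omega(z,\iota(z)):=\phi(z)$. Let the other $m-1$ entries $\omega(z,i)$ be uniform vertices of $V$, which we call \emph{decoys}. All these choices are independent. Equivalently, the pair $(\omega,\iota)$ has density $w(\phi)/Z(S)$ with respect to the uniform distribution, where $\phi(z)=\omega(z,\iota(z))$.

To \emph{release} a set $Q\subseteq S$ is to replace this density by $w(\phi-Q)/Z(S\setminus Q)$. After releasing $Q$, the list entries and indices of the positions in $Q$ are uniform and independent of each other and of everything else. By \eqref{eq:release}, the original probability of any event is at most $\kappa^{2|Q|}$ times its new probability.

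An edge $e\in E_v$ is \emph{dangerous} if some choice of one list entry for each position of $e-v$ forms a forbidden tuple with $x$. An edge $g\subseteq S$ is \emph{live} if some choice of one list entry for each of its positions is forbidden. Let $R$ be the set of positions $z(e)$ with $e$ dangerous. These notions depend only on $(\omega,x)$. We call $(\omega,x)$ \emph{bad} if one of the following holds.
\begin{enumerate}[label={\rm(B\arabic*)}]
\item There is a repetition among $x$ and the list entries of those positions of $S$ that equal $v$ or share an edge with $v$.
\item Some dangerous edge consists of close positions, or has two different forbidden choices of indices.
\item There are distinct dangerous edges $e,e'$ with $z(e)\in e'$.
\item There are dangerous edges $e,e'$ with $z(e)\notin e'$ and $z(e')\notin e$, and a live edge $g$ containing $z(e)$ and $z(e')$.
\item More than $D/\sqrt h$ edges of $J$ contain at least two positions of $R\cup\{v\}$.
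\end{enumerate}

\begin{claim}\label{clm:bad}
For each fixed $x$, the pair $(\omega,x)$ is bad with probability $O^*(h^{-1/2})\le s/2$.
\end{claim}

\begin{proof}
Each event in the union bounds below involves the lists of at most $3k$ positions. We release these, sum over the $O^*(1)$ choices of indices, and use Proposition~\ref{prop:expose}. In this way a given edge is dangerous with probability $O^*(\alpha)$, and two given edges are both dangerous with probability $O^*(\alpha^2)$. Recall that $\alpha D=O^*(1)$.

Event (B1) has probability $O^*(D^2/n)$, and (B2) has probability $O^*(\alpha D/h+\alpha^2D)$. There are at most $D^2/h$ pairs $(e,e')$ in $E_v$ with $z(e)\in e'$, so (B3) has probability $O^*(\alpha^2D^2/h)$. All three bounds are $O^*(1/h)$.

There are at most $kD^3/h$ triples $(e,e',g)$ with $e,e'\in E_v$ and $z(e),z(e')\in g\in E(J)$. To see this, choose $e$, then $g$, then $z(e')$, and finally $e'$. So the expected number of edges counted in (B5) is $O^*(\alpha D^2/h+\alpha^2D^3/h)=O^*(D/h)$. By Markov's inequality, (B5) has probability $O^*(h^{-1/2})$.

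It remains to treat (B4). Consider a triple $(e,e',g)$ as above with $z(e)\notin e'$ and $z(e')\notin e$. Its edges are distinct. Suppose that some position lies in exactly one of them. This position is not $v$, and we may put its edge last in Proposition~\ref{prop:expose}. The triple then witnesses (B4) with probability $O^*(\alpha^3)$. Such triples contribute $O^*(1/h)$ in total.

In the remaining triples, each edge lies in the union of the other two, so two of the edges leave at most $4^k$ choices for the third. Each such triple witnesses (B4) with probability $O^*(\alpha^2)$. It therefore suffices to show that there are $O^*(D^2/h)$ of them. If $e\cap e'\cap g=\emptyset$, then each position of the triple lies in exactly two of its edges. The triple is then an expanded triangle containing $v$, and by (J1) there are at most $6D^2/f$ such triples. Otherwise let $a\in e\cap e'\cap g$, and note that $a\ne z(e)$. There are at most $kD$ choices for $(e,a)$. If $a\ne v$ and $va$ is light, then there are at most $D/h$ choices for $e'$. If not, then $az(e)$ is light because $z(e)$ is not close, so there are at most $D/h$ choices for $g$.
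\end{proof}

\noindent{\bf Almost independence.}
An \emph{atom} is an event of positive probability obtained by fixing a pair $(\omega,x)$ that is not bad, together with the indices $\iota(z)$ for $z\notin R$. Fix an atom $\cA$. Only the indices on $R$ remain random, and their distribution is proportional to $w(\phi)$.

Apply Lemma~\ref{lem:linear} with $\phi_0$ any one of the maps arising on $\cA$. Since $|R|\le D$, the lemma covers $\phi$, $\phi-v$ and $\phi^{v\to x}$ for every choice of the indices on $R$. As (B5) fails, the pieces $(e,A)$ for which $A$ has at least two positions in $R\cup\{v\}$ contribute at most
\[
2^k(D/\sqrt h)\,\alpha s^{-k}\le1/100
\]
to $\Lambda$. This has two consequences. First, $C$ varies by at most $1$ on $\cA$. Second, up to an error of at most $1/50$, the penalty $\Phi(\phi)$ is a sum of terms each depending on at most one index.

The other factors of $w(\phi)$ split exactly. Only live edges can make $\phi$ improper, and each has at most one position in $R$ because (B3) and (B4) fail. Since (B1) fails, each load depends on at most one index. Hence there are probability distributions $q_z$ on $\{1,\dots,m\}$ and a constant $w_0>0$ such that on $\cA$ we have
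\begin{equation}\label{eq:product}
e^{-1/50}w_0\prod_{z\in R}q_z(\iota(z))\le w(\phi)\le e^{1/50}w_0\prod_{z\in R}q_z(\iota(z)).
\end{equation}
In particular, $\PP(\,\cdot\mid\cA)$ is within a factor $e^{1/25}$ of the product measure $q$ of the $q_z$.

Only dangerous edges can block $x$. Since (B2) and (B3) fail, each dangerous edge $e$ has a unique forbidden choice and meets $R$ only in $z(e)$, and the positions $z(e)$ are distinct. So there are a set $R'\subseteq R$ and indices $i_z$ such that on $\cA$,
\[
B=|\{z\in R':\iota(z)=i_z\}|.
\]
Call $\cA$ \emph{frozen} if $q_z(i_z)>1/2$ for some $z\in R'$.

\begin{claim}\label{clm:frozen}
The frozen atoms have total probability at most $s/2$.
\end{claim}

\begin{proof}
Say that $z\in S$ is \emph{rigid} if $w(\phi)>0$ and $w(\phi)\ge\frac13\sum_{i=1}^mw(\phi^{z\to\omega(z,i)})$. This event does not involve $x$. Let $\mathcal R_e$ be the event that $e$ blocks $x$ and $z(e)$ is rigid. Consider a frozen atom, and let $z=z(e)\in R'$ satisfy $q_z(i_z)>1/2$. By \eqref{eq:product}, the event $\iota(z)=i_z$ has conditional probability at least $1/3$, and it implies $\mathcal R_e$ almost surely. So the frozen atoms have total probability at most $3\sum_e\PP(\mathcal R_e)$. Since $12\kappa^5\mu/m\le s/2$, it suffices to prove that
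\begin{equation}\label{eq:rigid}
\PP(\mathcal R_e)\le4\kappa^5\alpha/m.
\end{equation}

Put $z:=z(e)$, and suppose first that $x$ is uniform. Given $\omega$ and all other indices, at most three values of $\iota(z)$ make $z$ rigid. Releasing $z$ therefore shows that $z$ is rigid with probability at most $3\kappa^2/m$. Given $(\omega,\iota)$, the edge $e$ blocks $x$ with probability at most $\alpha$. This gives \eqref{eq:rigid}.

Now suppose that $k=2$, $S=W$ and $x$ is fixed. By (J2), some $z'\ne z$ has the same neighbourhood as $z$. Release $\{z,z'\}$ and condition on $\phi_1:=\phi-\{z,z'\}$. Let $X$ be the set of $y\in V$ with $w(\phi_1^{z\to y})>0$. If $w(\phi)>0$, then $\phi(z')\in X$, and $w(\phi^{z\to y})\ge w(\phi)/\kappa$ for every $y\in X-\phi(z')$. So if $z$ is rigid, then one of the following holds:
\begin{itemize}
\item some decoy of $z$ equals $\phi(z')$;
\item $\phi(z')$ lies in $X$, and at most $2\kappa$ decoys of $z$ do.
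\end{itemize}
The first event has probability at most $m/n\le1/m$. The second has probability at most $(2\kappa+1)/m$, by symmetry among $\phi(z')$ and the $m-1$ decoys. Their union is independent of $\phi(z)$, and $(\phi(z),x)$ is forbidden with probability at most $\alpha$. Multiplying by the factor $\kappa^4$ for the release gives \eqref{eq:rigid}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:resample}]
Let $\cA$ be an atom that is not frozen and meets $\cE$. Since (B1) fails, the loads of $x$ and $\phi(v)$ are constant on $\cA$, so $\cL$ holds throughout $\cA$. Also $C\le t+1$ throughout $\cA$. Thus on $\cA$ the event $\cE^*$ is the same as $\{B=0\}$.

For $0\le p\le1/2$ we have $1-p+\theta p\le(1-p)e^{2\theta p}\le(1-p)^{1-2\theta}$. Hence
\[
q(B\le t)\le\theta^{-t}\,\EE_q\theta^B=\theta^{-t}\prod_{z\in R'}\big(1-q_z(i_z)+\theta q_z(i_z)\big)\le\theta^{-t}q(B=0)^{1-2\theta}.
\]
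By \eqref{eq:product}, it follows that $\PP(\cE\mid\cA)\le2\theta^{-t}\PP(\cE^*\mid\cA)^{1-2\theta}$. This inequality is trivial for atoms that do not meet $\cE$. By Claims~\ref{clm:bad} and~\ref{clm:frozen}, the atoms that are not frozen have total probability at least $1-s$. Summing over them and applying Jensen's inequality proves the lemma.
\end{proof}

\section{Completing the embedding}\label{sec:finish}

\begin{proof}[Proof of Lemma~\ref{lem:finish}]
For $u\in e\in E(F)$, choose $z(u,e)\in e-u$ so that the pair $uz(u,e)$ has the least possible degree in $F$. At most $kh$ pairs containing $u$ have degree greater than $\Delta/h$. Hence
\begin{equation}\label{eq:light}
\sum_{e\ni u}\deg_F(uz(u,e))\le\Delta^2/h+(kh)^{k-1}\Delta\le2\Delta^2/h.
\end{equation}

A \emph{flag} with \emph{root} $u$ is a triple $(u,e,\pi)$, where $u\in e\in E(F)$ and $\pi$ is a lift of $e-u$. Its \emph{mark} is the edge of $\pi$ at $z(u,e)$. It \emph{obstructs} $y\in V$ if $(\phi(W(\pi)),y)$ is forbidden. Two flags \emph{clash} if their marks are distinct and share an end. There are at most $nD$ flags. Each position is used by at most $kD$ flags, and each flag clashes with at most $2kD$ others.

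We need two facts about clashing flags $(u,e,\pi)$ and $(u',e',\pi')$.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $k\ge3$, then $W(\pi)\ne W(\pi')$. Otherwise (T3) gives $\pi=\pi'$, and the marks are equal or disjoint by (T2).
\item If $u=u'$, then $z(u,e)=z(u,e')$ and $W(\pi)\ne W(\pi')$. Indeed, extend $\pi$ and $\pi'$ by the same edge of $T$ at $u$. If the marks shared a position, then by (T3) they would be equal. So they share their end in $V(F)$ and have different positions. The second assertion is now immediate for $k=2$, and follows from (a) for $k\ge3$.
\end{enumerate}

\medskip
\noindent{\bf Choosing $\phi$.}
For vertices $y,y',y_1,\dots,y_j$ of $V$, define the following random variables.
\begin{itemize}
\item $X_1(y)$ counts ordered pairs of clashing flags with the same root that both obstruct $y$.
\item $X_2(y,y')$ counts ordered pairs of clashing flags with different position sets, of which the first obstructs $y$ and the second obstructs $y'$.
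\item For $2\le j\le k-1$, the variable $X_3(y_1,\dots,y_j)$ counts tuples $(e,u_1,\dots,u_j,\pi)$ such that $u_1,\dots,u_j$ are distinct vertices of $e\in E(F)$, the set $\pi$ is a lift of the rest of $e$, and $(\phi(W(\pi)),y_1,\dots,y_j)$ is forbidden.
\end{itemize}
By (b) and \eqref{eq:light}, there are at most $2nD^2/h$ ordered pairs of clashing flags with the same root. So by Proposition~\ref{prop:expose}, for a uniformly random map the three variables have means at most $2\mu^2n/h$, $2k\mu^2n$ and $k!\mu n$, respectively. Each position is involved in $O_k(D^2)\le n^{0.35}$ of their terms. By Lemma~\ref{lem:tail} and a union bound, we may fix $\phi$ so that $U:=V\setminus\phi(W)$ is sparse and, for all arguments,
\begin{equation}\label{eq:counts}
X_1\le\kappa^{5k}n/h\qquad\text{and}\qquad X_2,X_3\le\kappa^{5k}n.
\end{equation}

\medskip
\noindent{\bf Covering $U$.}
For each $y\in U$, choose $\psi(y)\in V(F)$ uniformly and independently. A flag is \emph{active for $y$} if it has root $\psi(y)$ and obstructs $y$. We wish to avoid the following events.
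\begin{enumerate}[label={\rm(E\arabic*)}]
\item For distinct $y,y'\in U$: the vertices $\psi(y)$ and $\psi(y')$ are equal or have a common neighbour in $T$.
\item For $y,y'\in U$, possibly equal: a flag active for $y$ clashes with a flag active for $y'$.
\item For a set of $2\le j\le k$ vertices $y_1,\dots,y_j\in U$: the $\psi(y_i)$ are distinct and lie in an edge $e$ of $F$, and some lift $\pi$ of the rest of $e$ makes $(\phi(W(\pi)),y_1,\dots,y_j)$ forbidden.
\end{enumerate}

Fix $y\in U$. We bound the total probability of the events involving $\psi(y)$. Those of type (E1) contribute at most $\rho d^2$. By \eqref{eq:counts}, the event (E2) with $y'=y$ contributes at most $\kappa^{5k}/h$. For $y'\ne y$, pairs of flags with different position sets contribute at most $\rho n\cdot\kappa^{5k}n/n^2=\rho\kappa^{5k}$.

By (a), pairs with the same position set occur only when $k=2$. Both flags then use a single position $a$, and $\phi(a)$ is adjacent in $G$ to both $y$ and $y'$. There are at most $4\ell\alpha n$ choices for $a$. Since $U$ is sparse, there are then at most $\rho\alpha n$ choices for $y'$, and there are at most $(2D)^2$ choices for the flags. So these pairs contribute at most $16\ell\mu^2\rho$.

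By \eqref{eq:counts}, the events (E3) with a given $j<k$ contribute at most $(\rho n)^{j-1}\kappa^{5k}n/n^j\le\rho\kappa^{5k}$. For $j=k$, note that at most $\rho\alpha n^{k-1}$ edges of $G$ lie inside $U$ and contain $y$. This is part of the definition of a sparse set if $k=2$, and follows from $|U|\le\rho n$ if $k\ge3$. Each such edge is sent onto an edge of $F$ with probability at most $k!\Delta n/n^k$. So these events contribute at most $k!\mu\rho$.

Since $\rho=6\kappa^{-6k}$, the total is less than $1/(4k)$. By Lemma~\ref{lem:lll}(i), we may fix $\psi$ avoiding all the events. In particular, $\psi$ is injective.

\medskip
\noindent{\bf Matching the remaining vertices.}
Obtain $T'$ from $T$ by deleting the marks of all active flags and the vertices of $\psi(U)$. The deleted marks form a matching, because (E2) is avoided. So each vertex of $V(F)\setminus\psi(U)$ loses at most one neighbour. As (E1) is also avoided, each position loses at most two.

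Let $\Gamma$ be the bipartite graph with classes $V(F)\setminus\psi(U)$ and $V\setminus U$, in which $u$ is joined to $\phi(a)$ for each neighbour $a$ of $u$ in $T'$. Both classes have size $n':=n-|U|$. Suppose that $\Gamma$ has no perfect matching. By Hall's theorem, there are a set $X$ in the first class and a set $Y$ in the second, with no edges between them and with $|X|+|Y|=n'+1$. Then $|N_\Gamma(X)|<|X|$ and $|N_\Gamma(Y)|<|Y|$.

If $|X|\le n/10$, then (T1) gives $|N_{T'}(X)|\ge(5\ell-1)|X|$. All loads are at most $4\ell$, so $|N_\Gamma(X)|\ge|X|$, a contradiction. Hence $|Y|\le0.9n+1$. Every vertex of $Y$ has a preimage, so we can choose $Y'\subseteq\phi^{-1}(Y)$ of size $\min\{|Y|,\lceil n/100\rceil\}$. By (T1),
\[
|N_\Gamma(Y)|\ge\min\{100|Y'|,0.99n\}-2|Y'|\ge|Y|,
\]
again a contradiction. So $\Gamma$ has a perfect matching.

Send $\psi(y)$ to $y$ for each $y\in U$, and send every other vertex of $F$ to its partner in the matching. This is a bijection from $V(F)$ to $V$. Let $e\in E(F)$ have $j$ vertices in $\psi(U)$. The other vertices of $e$ are sent to $\phi(W(\pi))$ for some lift $\pi\subseteq E(T')$. Suppose that the image of $e$ is forbidden. If $j=0$, then $\phi$ is not proper. If $j=1$, then $\pi$ belongs to an active flag, whose mark was deleted. If $j\ge2$, then an event (E3) occurs. Each case is impossible, so the bijection is proper and $H$ contains $F$.
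\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:threshold} determines $n-\delta_k(n,\Delta)$ up to a factor depending on $k$, and our proof gives a very small constant $c$. For even $k$ there is a natural candidate for the sharp bound.

\begin{conjecture}\label{conj:bec}
For all $k\ge3$ and $\Delta\ge1$ we have $\delta_k(n,\Delta)\le\big(\frac{\Delta}{\Delta+1}+o(1)\big)n$.
\end{conjecture}

This would be asymptotically tight when $k$ is even and $q=\Delta+1$ is a power of $2$. Indeed, all copies of $K_q^+$ in $H_q$ have the same label sum. So after changing at most one label, $H_q$ has no $K_q^+$-factor. By~\cite{KM}, the bound would also be tight for $k=\Delta=3$.

Some upper bound on $\Delta$ is needed in Theorem~\ref{thm:main}. The complement of a Steiner triple system has minimum codegree $n-3$. It does not contain the $3$-graph of all triples through a fixed pair, which has maximum degree $n-2$.

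\begin{problem}
Does Theorem~\ref{thm:main} hold for all $\Delta\le n^{1-\eta}$, with $c$ depending on $k$ and $\eta>0$?
\end{problem}

Finally, we comment on minimum vertex degree. Conjecture~7.1 in the arXiv version of~\cite{HLTZ} proposes that vertex degree greater than $\binom{3n/4-1}2\sim\frac9{16}\binom n2$ forces a $K_4^-$-factor. This is false. Take a set $X$ of $n/4-1$ vertices and all triples that meet $X$. On the other vertices, place the $K_4^-$-free $3$-graph of Frankl and F\"uredi~\cite{FF}, which is almost regular with density $2/7+o(1)$. Every copy of $K_4^-$ meets $X$, so there is no $K_4^-$-factor, but the minimum vertex degree is $(\frac{67}{112}+o(1))\binom n2$. It would be interesting to know whether the true threshold is $\big(\frac{7+9\pi}{16}+o(1)\big)\binom n2$, where $\pi$ is the Tur\'an density of $K_4^-$.

\end{document}
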